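\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Chaos from singular measures]{Propagation of chaos for repulsive sub-Coulombic diffusions: the critical dimension of the initial measure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

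\begin{abstract}
We consider Brownian particles in $\R^d$, $d\ge3$, interacting through the repulsive mean-field potential $|x|^{-s}$, $0<s\le d-2$, and we ask from which initial measures chaos propagates. Cattiaux obtained propagation of chaos at the process level for densities in $\LL^q$, $q>d/(d-s-2)$, under an entropy bound.

\noindent We prove it for every probability measure giving mass $o(r^s)$ to the balls of radius $r$. This covers the scaling critical space $\LL^{d/(d-s)}$ and many singular measures. The initial law of the particles only has to be chaotic and free of collisions, except for an energy condition in the Coulomb case when $d\ge4$.

\noindent The exponent $s$ is the best one valid in all dimensions. For every $\sigma\in[0,s)$ and $d$ large enough, we build a measure giving mass $O(r^\sigma)$ to balls, from which the non linear S.D.E. has several solutions and chaos can be lost instantaneously.
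\end{abstract}

\maketitle

\textit{Key words: singular McKean-Vlasov equations, Riesz kernels, propagation of chaos, Morrey spaces, non uniqueness.}

\textit{MSC 2020: 35Q84, 60J60, 60K35.}

\section{Introduction and main results.}

Let $d\ge3$, let $b:\R^d\to\R^d$ be bounded and Lipschitz, and consider the repulsive kernel
\begin{equation}
K(x)=\chi\,\frac{x}{|x|^{s+2}}=\nabla g(x),\qquad g(x)=\frac{|\chi|}{s}\,|x|^{-s},\qquad \chi<0,\quad 0<s\le d-2 .
\end{equation}
The interaction is \emph{sub-Coulombic} if $s<d-2$, and it is the \emph{Coulomb} interaction if $s=d-2$. On a fixed time interval $[0,T]$ we study the particle system
\begin{equation}\label{eqsys}
dX^{i}_t=\sqrt2\,dB^i_t-b(X^i_t)\,dt-\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\,dt,\qquad i=1,\dots,N .
\end{equation}
The initial positions are always assumed to be pairwise distinct and independent of the Brownian motions. The expected limit as $N\to\infty$ is the non linear S.D.E.
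\begin{equation}\label{eqnl}
dX_t=\sqrt2\,dB_t-b(X_t)\,dt-(K*\rho_t)(X_t)\,dt,\qquad \rho_t=\mathcal L(X_t).
\end{equation}
We write $\cQ^N=\frac1N\sum_i\delta_{X^i}$ for the empirical measure on $\Omega=C([0,T],\R^d)$, and $Q^{k,N}$ for the law of the first $k$ paths. A sequence of exchangeable laws $\mu_0^N$ on $(\R^d)^N$ is \emph{$\bar\mu_0$-chaotic} if its $k$-particle marginals converge weakly to $\bar\mu_0^{\otimes k}$ for every $k$. Equivalently, the empirical measure converges in probability to $\bar\mu_0$ (\cite[Proposition 2.2]{Sznit}). Our starting point is one of the main results of \cite{Cat}.

\begin{theorem}[Cattiaux, {\cite[Theorem 1.4]{Cat}}]\label{thmcat}
Assume that $\mu_0^N$ is $\bar\rho_0\,dx$-chaotic, that its relative entropy with respect to a reference product measure is $O(N)$, and that $\bar\rho_0\in\LL^q$ for some $q>d/(d-s-2)$. Then $Q^{k,N}$ converges weakly to $\bar Q^{\otimes k}$, where $\bar Q$ solves \eqref{eqnl}.
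\end{theorem}

The condition on $q$ makes the drift $K*\bar\rho_0$ Lipschitz. It cannot be met in the Coulomb case.
\medskip

Let us describe the other results we are aware of. Rosenzweig and Serfaty \cite{RS} obtained rates of convergence at the marginals level, for $s<d-2$, bounded densities and initial configurations with vanishing modulated energy. The modulated free energy reaches Coulomb and more singular interactions on the torus \cite{BJW,CRS}, and it is used for the Coulomb system on $\R^3$ in \cite{WZ}. The compactness method of Fournier, Hauray and Mischler \cite{FHM} was adapted to the Coulomb system on $\R^3$ in \cite{LLY}; for propagation of chaos in this model see also the recent \cite{LL}. As far as we know, all these works start from a density and control the entropy or the energy of the initial configurations.

For the limit equation alone, rough initial data can be handled by Kato's fixed point method, see \cite{GMO,Biler} and, for McKean-Vlasov equations, \cite{CJM,HRZ}. In the critical case this method gives uniqueness among solutions which are small in a weighted norm near $t=0$. Limit points of the particle system do not come with such a property. Non uniqueness is known for some supercritical drifts \cite{RZZ}, for some non linear Fokker-Planck equations \cite{Lu}, and for the attractive Keller-Segel system \cite{LP}. We do not know of a previous example for a repulsive Riesz kernel with noise.
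\medskip

Scaling suggests where the threshold should be. A mass $m$ contained in a ball of radius $r$ leaves this ball in a time $r^{s+2}/m$ by repulsion, and in a time $r^2$ by diffusion. The noise therefore dominates at small scales when
\begin{equation}\label{eqM}
\lim_{r\to0}\ r^{-s}\sup_{x\in\R^d}\bar\mu_0(B(x,r))=0 .
\end{equation}
By H\"older's inequality, \eqref{eqM} holds for every density in $\LL^{d/(d-s)}$. It also holds for the uniform measure on a compact submanifold of dimension larger than $s$, for instance a charged surface in $\R^3$.
\bigskip

\textbf{An overview of the contents of the paper.}
\medskip

Section \ref{secpath} contains entropy estimates for drifts whose divergence is bounded from below. Section \ref{secnl} is the core of the positive result: we show that repulsion forces every solution of \eqref{eqnl} starting from \eqref{eqM}, and bounded at positive times, to belong to Kato's uniqueness class. Section \ref{secchaos} deals with the particle system, along the scheme of \cite{FHM,Cat}: tightness, consistency, convergence. Section \ref{secloss} contains the counterexample.
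\bigskip

\textbf{Main results.}

\begin{definition}
Let $Q$ be a probability measure on $\Omega$, with canonical process $X$ and marginals $\rho_t$. We call $Q$ a \emph{regular solution} with initial condition $\rho_0$ if, for every $\tau\in(0,T)$, one has $\sup_{\tau\le t\le T}\|\rho_t\|_\infty<\infty$ and \eqref{eqnl} holds on $[\tau,T]$ with a Brownian motion of the canonical filtration.
\end{definition}

No bound is imposed as $t\to0$. We shall see that the drift is automatically integrable on $[0,T]$, so that \eqref{eqnl} holds from time $0$, and that regular solutions exist for every initial probability measure. We denote the energy of a configuration by
$$\cH(x)=\frac1{2N^2}\sum_{i\ne j}g(x^i-x^j).$$

\begin{theorem}\label{thmmain}
Let $d\ge3$, $0<s\le d-2$, and let $\bar\mu_0$ be a probability measure satisfying \eqref{eqM}.
\begin{enumerate}
\item There is exactly one regular solution $\bar Q$ with initial condition $\bar\mu_0$.
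\item Assume that $\frac1N\sum_i\delta_{X^i_0}$ converges in probability to $\bar\mu_0$. If $s=d-2$ and $d\ge4$, assume also that the random variables $\cH(X_0^1,\dots,X_0^N)$ are tight. Then $\cQ^N$ converges in probability to $\bar Q$.
\end{enumerate}
In particular, if the initial laws in (2) are exchangeable, $Q^{k,N}$ converges weakly to $\bar Q^{\otimes k}$ for every $k$.
\end{theorem}

Compared with Theorem \ref{thmcat}, the exponent $q$ is lowered to $d/(d-s)$, singular measures and the Coulomb kernel are allowed, and the entropy hypothesis is removed. No moment is required.

One would like to remove \eqref{eqM} as well. Since the interaction is repulsive and the noise is non degenerate, one could expect chaos to propagate from every initial measure. This is false, and the exponent $s$ cannot be replaced by any smaller one.

\begin{theorem}\label{thmloss}
Let $0\le\sigma<s$ and $b=0$. There is an explicit $d_0(s,\sigma)$ such that for every $d\ge d_0$ one can find a compactly supported probability measure $\bar\mu_0$ on $\R^d$ with the following properties.
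\begin{enumerate}
\item $\bar\mu_0(B(x,r))\le Cr^\sigma$ for all $x$ and $r$.
\item There are at least two regular solutions with initial condition $\bar\mu_0$.
\item There is a $\bar\mu_0$-chaotic sequence of initial laws such that, for every small enough $t>0$, the law of $(X^1_t,X^2_t)$ converges to a measure which is not a product.
\end{enumerate}
For $\sigma=0$ one can take $\bar\mu_0=\delta_0$.
\end{theorem}

Our last result strengthens the mode of convergence. In the setting of Theorem \ref{thmmain}, let $\bar\rho_t$ be the marginals of $\bar Q$ and fix $\tau\in(0,T)$. Let $Q^N_\tau$ be the law of the particle system on $[\tau,T]$. Let $R^N_\tau$ be the law of $N$ particles which have the same joint distribution at time $\tau$, and then move independently with the drift $-b-K*\bar\rho_t$. We denote relative entropy by $H$.

\begin{theorem}\label{thment}
Under the assumptions of Theorem \ref{thmmain} (2),
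$$\lim_{N\to\infty}\frac1N\,H(Q^N_\tau|R^N_\tau)=
\begin{cases}0&\text{if } s<d-2,\\[1mm] \displaystyle \pi|\chi|\int_\tau^T\!\!\int\bar\rho_t^{\,2}\,dx\,dt&\text{if } d=3,\ s=1.\end{cases}$$
If $s<d-2$ and the initial laws are exchangeable, then $Q^{k,N}$ converges to $\bar Q^{\otimes k}$ in total variation, in restriction to $[\tau,T]$.
\end{theorem}

\begin{remark}
Here is what we do not prove. Our $d_0(s,\sigma)$ tends to infinity as $\sigma\to s$, so we do not determine the threshold in a fixed dimension. The measures in Theorem \ref{thmloss} are singular, so we do not claim that $d/(d-s)$ is optimal among Lebesgue exponents. We do not treat the borderline bound $\bar\mu_0(B(x,r))\le Cr^s$, nor $s>d-2$. Finally, we did not succeed in removing the energy condition for the Coulomb kernel in dimension $d\ge4$.\hfill$\diamondsuit$
\end{remark}

Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $d,s,\chi,b,T$. The Fisher information is $I(f)=\int|\nabla\ln f|^2f\,dx$. We set $c_s=|\chi|(d-s-2)$, so that $-\Delta g=c_s|x|^{-s-2}$ if $s<d-2$, while $-\Delta g=|\chi|\,|\mathbb S^{d-1}|\,\delta_0$ if $s=d-2$.

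\section{Entropy and drifts with divergence bounded from below.}\label{secpath}

\subsection{Entropy on the path space.}
Equations with a bounded measurable drift are weakly well posed, and their solutions are Markov. The following consequence of Girsanov theory is classical, see \cite{Leo} and \cite[Section 2]{Cat}.

\begin{lemma}\label{lemgir}
Let $dX_t=\sqrt2\,dB_t+\alpha_t\,dt$ on $[\tau,T]$, where $\alpha$ is progressively measurable and $\E\int_\tau^T|\alpha_t|^2dt<\infty$. Let $R$ be the law of the diffusion with generator $\Delta+\beta\cdot\nabla$, where $\beta$ is bounded and measurable, having the same distribution as $X$ at time $\tau$. Then
$$H(\mathcal L(X)|R)\le\frac14\,\E\int_\tau^T|\alpha_t-\beta(t,X_t)|^2\,dt,$$
with equality if $\alpha_t$ is a function of $(t,X_t)$.
\end{lemma}

By Pinsker's inequality, this also bounds the total variation distance.

\subsection{Nash's estimates.}
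The next lemma goes back to Nash \cite{Nash}; see also \cite{CL,RS} for part (1). We shall use it both in dimension $d$ and in dimension $dN$.

\begin{lemma}\label{lemnash}
Let $\beta$ be a bounded measurable drift on $[0,T]\times\R^m$. Assume that $\dv\beta\ge\phi-am$ in the sense of distributions, with $\phi\ge0$ bounded and $a\ge0$. Let $dX_t=\sqrt2\,dB_t+\beta(t,X_t)\,dt$, $X_0=x$, and let $f_t$ be the density of $X_t$.
\begin{enumerate}
\item For $0<t\le T$, $\|f_t\|_\infty\le C(m,a,T)\,t^{-m/2}$.
\item Let $0<h\le T/2$ and $A=\frac1m\E|X_{2h}-x|_1$, where $|\cdot|_1$ is the $\ell^1$ norm. Then
$$\int_h^{2h}\big(I(f_t)+\E\,\phi(t,X_t)\big)\,dt\le C(a,T)\;m\,\ln\big(2+A/\sqrt h\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is smooth with bounded derivatives. A non-negative solution $v$ of the forward equation, or of its time reversed adjoint, satisfies
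$$\tfrac d{dt}\|v\|_1\le am\|v\|_1,\qquad \tfrac d{dt}\|v\|_2^2\le-2\|\nabla v\|_2^2+am\|v\|_2^2 .$$
By Nash's inequality $\|v\|_2^{2+4/m}\le C(m)\|\nabla v\|_2^2\|v\|_1^{4/m}$, both evolutions map $\LL^1$ into $\LL^2$ with norm $O(t^{-m/4})$. Duality gives (1).

The entropy $S(t)=\int f_t\ln f_t$ satisfies
\begin{equation}\label{eqS}
S'(t)=-I(f_t)-\E\dv\beta(t,X_t)\le-I(f_t)-\E\,\phi(t,X_t)+am .
\end{equation}
By Stam's inequality $I(f_t)\ge2\pi e\,m\,e^{2S(t)/m}$, the function $y=S/m-at$ satisfies $y'\le-2\pi e\,e^{2y}$. Hence $S(h)\le amh-\frac m2\ln(4\pi eh)$. On the other hand, the relative entropy of $f_{2h}$ with respect to $(2A)^{-m}e^{-|\cdot-x|_1/A}$ is non-negative, that is, $S(2h)\ge-m\ln(2eA)$. Integrating \eqref{eqS} over $[h,2h]$ gives (2).

In the general case, extend $\beta$ and $\phi$ by $0$ outside $[0,T]$ and mollify them. The assumption is preserved, and the mollified functions converge boundedly and almost everywhere. By Lemma \ref{lemgir} the laws converge in total variation, and the displacements have uniformly bounded second moments. We conclude by the lower semi-continuity of $I$.
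\end{proof}

\subsection{Solutions of finite energy are regular.}
As in \cite[Section 8.3]{Cat}, we transfer a density bound from approximating drifts by means of Lemma \ref{lemgir}. Here we truncate the potential $g*\rho_t$ rather than the kernel.

\begin{lemma}\label{lembound}
Let $Q$ be a probability measure on $\Omega$. Assume that for every $\tau>0$ it solves \eqref{eqnl} on $[\tau,T]$ and satisfies
\begin{equation}\label{eqfinite}
\int_\tau^T\Big(I(\rho_t)+\int|K*\rho_t|^2\rho_t\,dx\Big)dt<\infty .
\end{equation}
Then $Q$ is a regular solution.
\end{lemma}

\begin{proof}
The function $V_t=g*\rho_t$ is superharmonic. So is $W_t=V_t\wedge n$, and $\nabla W_t=\mathbf 1_{V_t<n}\,K*\rho_t$. By dominated convergence, $\nabla W\to K*\rho$ in $\LL^2(\rho_t\,dx\,dt)$ on $[\tau,T]$ as $n\to\infty$.

Fix $n$ and let $W^\eps_t$ be a spatial mollification of $W_t$. Multiplying $-\Delta W_t^\eps\ge0$ by $(n-W_t^\eps)\psi^2$ and integrating by parts gives
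$$\|\psi\nabla W^\eps_t\|_2\le2n\|\nabla\psi\|_2$$
for $\psi\in C_c^\infty$, hence for $\psi\in H^1$. By Fatou's lemma the same holds for $W_t$. In particular $\nabla W_t\in\LL^2_{loc}$. The operators $\psi\mapsto\psi\,\nabla(W^\eps_t-W_t)$ from $H^1$ to $\LL^2$ thus have norm at most $4n$ and tend to $0$ on $C_c^\infty$. They therefore tend to $0$ at $\psi=\sqrt{\rho_t}$, for almost every $t$. By \eqref{eqfinite} and dominated convergence, $\nabla W^\eps\to\nabla W$ in $\LL^2(\rho_t\,dx\,dt)$.

Hence the drift of $Q$ is a limit in $\LL^2(\rho_t\,dx\,dt)$ of bounded drifts $-b-\nabla W^\eps$, whose divergence is at least $-d\,\mathrm{Lip}(b)$. By Lemma \ref{lemgir}, the corresponding diffusions started from $\rho_\tau$ converge to $Q$ in total variation on $[\tau,T]$. Lemma \ref{lemnash} (1) yields $\|\rho_t\|_\infty\le C(t-\tau)^{-d/2}$, and $\tau>0$ is arbitrary.
\end{proof}

\section{The non linear S.D.E.}\label{secnl}

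In this section $Q$ is a regular solution with an arbitrary initial condition $\rho_0$. We set
$$u_t=-K*\rho_t,\qquad U_t=|K|*\rho_t,\qquad
\Phi_t=\begin{cases}|\chi|\;|\cdot|^{-s-2}*\rho_t&\text{if }s<d-2,\\ \|\rho_t\|_\infty&\text{if }s=d-2.\end{cases}$$
For $\tau>0$, $\E_{\tau,x}$ denotes the expectation for the \emph{linear} diffusion with drift $u_t-b$ started from $x$ at time $\tau$. This drift is bounded on $[\tau,T]$, so $\E_{\tau,X_\tau}$ gives the conditional law of $Q$ knowing the past up to $\tau$. Since $\dv u_t\ge0$, Lemma \ref{lemnash} (1) applied from time $t/2$ gives, for every Borel set $A$,
\begin{equation}\label{eqsup}
Q(X_t\in A\,|\,X_0)\le Ct^{-d/2}|A|,\qquad\text{hence}\qquad\|\rho_t\|_\infty\le Ct^{-d/2}.
\end{equation}

\subsection{An a priori bound on the displacement.}
Splitting the convolution at distance $r>0$, we get
\begin{equation}\label{eqsplit}
U_t(x)\le Cr\,\Phi_t(x)+C\int_r^\infty\rho_t(B(x,R))\,\frac{dR}{R^{s+2}} .
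\end{equation}
The short range term is controlled by the repulsion.

\begin{lemma}\label{lemphi}
For $0<\tau<\tau+2h\le T$ and $x\in\R^d$,
$$\E_{\tau,x}\int_{\tau+h}^{\tau+2h}\Phi_t(X_t)\,dt\le C\ln\Big(2+\frac{\E_{\tau,x}|X_{\tau+2h}-x|}{\sqrt h}\Big).$$
\end{lemma}

\begin{proof}
If $s<d-2$, then $\dv u_t=(d-s-2)\Phi_t$ and we apply Lemma \ref{lemnash} (2).

If $s=d-2$, then $\dv u_t=c\rho_t$, and it suffices to prove $\|\rho_t\|_\infty\le C/t$. For positive times, $\rho$ is bounded in $\LL^1\cap\LL^\infty$ and solves a Fokker-Planck equation with bounded drift. It thus belongs to $\LL^2_{loc}(dt;H^1)$, and we may test the equation with $\rho^{p-1}$, $p\ge2$:
$$\frac1{p-1}\,\frac d{dt}\int\rho_t^p\le-c\int\rho_t^{p+1}+C\int\rho_t^p .$$
By Jensen's inequality, $y=(\int\rho_t^p)^{1/(p-1)}$ satisfies $y'\le-cy^2+Cy$. So $y\le C/t$ uniformly in $p$, and we let $p\to\infty$.
\end{proof}

The long range term will be controlled by the initial condition, through
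$$m(R)=\sup_{r\ge R}\Big(\frac Rr\Big)^{s+\frac12}\sup_x\rho_0(B(x,r)).$$
The function $m$ is non-decreasing, it bounds the mass of the balls of radius $R$, and $m(\lambda R)\le\lambda^{s+1/2}m(R)$ for $\lambda\ge1$. Summing over annuli gives, for $a>0$ and $z\in\R^d$,
\begin{equation}\label{eqannuli}
\int e^{-a|x-z|/R}\,\rho_0(dx)\le C(a)\,m(R).
\end{equation}
Under \eqref{eqM} we have $m(R)=o(R^s)$ as $R\to0$. If $\rho_0(B(x,r))\le Ar^\sigma$ for all $x,r$, with $\sigma\le s$, then $m(R)\le AR^\sigma$. Define
$$\ell(t)=\sup_{0<\tau<t}\ \sup_{x}\ \E_{\tau,x}\int_\tau^tU_{t'}(X_{t'})\,dt',\qquad L(t)=\ell(t)+\sqrt t .$$

\begin{proposition}\label{propapriori}
For $0<t'\le t\le T$, with $\ell=\ell(t)$ and $L=L(t)$,
\begin{gather}
L\le C\,t^{\frac1{s+2}}\ln(2+1/t),\label{eqL1}\\
\E_Q\big[e^{|X_{t'}-X_0|/4L}\,\big|\,X_0\big]\le C,\label{eqL2}\\
\frac\ell L\le C\Big(\frac{t\,m(L)}{L^{s+2}}\Big)^{\frac1{s+2}}\ln\Big(2+\frac L{\sqrt t}\Big).\label{eqL3}
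\end{gather}
The constants do not depend on $Q$ or on $\rho_0$.
\end{proposition}

\begin{proof}
We use two elementary facts, valid for $\theta>0$ and $0\le\Lambda<\infty$. If $h_j=2^{-j}h_0$ with $h_0\le t$, then
\begin{equation}\label{eqdyad}
\sum_{j\ge0}h_j^\theta\ln\big(2+\Lambda/\sqrt{h_j}\big)\le C(\theta)\,t^\theta\ln\big(2+\Lambda/\sqrt t\big).
\end{equation}
Moreover, for $t\le T$,
\begin{equation}\label{eqabsorb}
\Lambda\le Ct^\theta\ln\big(2+\Lambda/\sqrt t\big)\quad\Longrightarrow\quad\Lambda\le C't^\theta\ln(2+1/t).
\end{equation}
Indeed the hypothesis gives $\Lambda\le C\ln(2+\Lambda)$, so that $\Lambda$ is bounded, and we insert this bound in the logarithm.
\smallskip

\emph{Step 1.} Fix $\tau_0\in(0,t)$ and define $\Lambda$ as $\ell(t)$, with the restriction $\tau\ge\tau_0$. It is finite because $Q$ is regular. Let $\tau\ge\tau_0$ and $\tau+2h\le t$. Then $\E_{\tau,x}|X_{\tau+2h}-x|\le\Lambda+C\sqrt h$. Apply \eqref{eqsplit} with $r=h^{1/(s+2)}$, bounding the mass of the balls by $1$. Lemma \ref{lemphi} gives
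$$\E_{\tau,x}\int_{\tau+h}^{\tau+2h}U_{t'}(X_{t'})\,dt'\le Ch^{\frac1{s+2}}\ln\big(2+\Lambda/\sqrt h\big).$$
Sum over $h=2^{-j}(t-\tau)$, $j\ge1$, and use \eqref{eqdyad} and \eqref{eqabsorb}. Letting $\tau_0\to0$ proves \eqref{eqL1}. In particular the drift is $Q$-integrable on $[0,T]$.
\smallskip

\emph{Step 2.} By the Markov property, the $n$-th moment of $\int_\tau^tU_{t'}(X_{t'})dt'$ under $\E_{\tau,x}$ is at most $n!\,\ell^n$ (this is Khasminskii's lemma). Hence
$$\E_{\tau,x}\exp\Big(\frac1{2L}\int_\tau^tU_{t'}(X_{t'})\,dt'\Big)\le2 .$$
Since $L\ge\sqrt t$ and $b$ is bounded, the Cauchy-Schwarz inequality gives $\E_{\tau,x}\,e^{|X_{t'}-x|/4L}\le C$ for $\tau\le t'\le t$. Take $x=X_\tau$, condition on $X_0$ and let $\tau\to0$. The continuity of the paths and Fatou's lemma give \eqref{eqL2}.
\smallskip

\emph{Step 3.} By \eqref{eqL2},
\begin{equation}\label{eqtail}
Q\big(X_{t'}\in B(z,R)\,|\,X_0\big)\le C\exp\Big(-\frac{|X_0-z|}{4(R+L)}\Big).
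\end{equation}
Together with \eqref{eqannuli}, this gives
\begin{equation}\label{eqmorrey}
\rho_{t'}(B(z,R))\le C\,m(R+L)\le C\,m(L)\,(1+R/L)^{s+\frac12}.
\end{equation}
So \eqref{eqsplit} becomes $U_{t'}\le Cr\Phi_{t'}+C\,m(L)\,(r^{-s-1}+L^{-s-1})$ for $t'\le t$. We repeat the summation of Step 1 with $r=(h\,m(L))^{1/(s+2)}$. Writing $\Theta=t\,m(L)/L^{s+2}$, we obtain
$$\ell/L\le C\,\Theta^{\frac1{s+2}}\ln\big(2+L/\sqrt t\big)+C\,\Theta .$$
This is \eqref{eqL3} if $\Theta\le1$. If $\Theta>1$, \eqref{eqL3} follows from $\ell\le L$.
\end{proof}

\subsection{Uniqueness and compactness.}

\begin{proposition}\label{propuniq}
If $\rho_0$ satisfies \eqref{eqM}, there is at most one regular solution with initial condition $\rho_0$.
\end{proposition}

\begin{proof}
We first show that every regular solution satisfies
\begin{equation}\label{eqkato}
\lim_{t\to0}\sqrt t\,\|U_t\|_\infty=0 .
\end{equation}
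By \eqref{eqL1}, $L(t)\to0$, so that $\epsilon(t)=m(L)/L^s\to0$. With $y=L/\sqrt t\ge1$, \eqref{eqL3} reads
$$1-\frac1y\le C\,\epsilon(t)^{\frac1{s+2}}\;y^{-\frac2{s+2}}\ln(2+y)\le C\,\epsilon(t)^{\frac1{s+2}} .$$
Hence $L\le2\sqrt t$ for small $t$. For such $t$ and $R\le\sqrt t$, take the geometric mean of \eqref{eqsup} and \eqref{eqtail}, with weight $(s+\frac32)/d<1$ on the first one. By \eqref{eqannuli},
$$\rho_t(B(z,R))\le C\,m(\sqrt t)\,\big(R/\sqrt t\big)^{s+\frac32}.$$
Using \eqref{eqmorrey} for $R\ge\sqrt t$, we get
$$U_t(z)=(s+1)|\chi|\int_0^\infty\rho_t(B(z,R))\,\frac{dR}{R^{s+2}}\le C\,m(\sqrt t)\,t^{-\frac{s+1}2}=o(t^{-1/2}),$$
which is \eqref{eqkato}.

The end of the proof is the usual argument of Kato. Let $Q,Q'$ be two regular solutions and $D(t)=\|\rho_t-\rho'_t\|_1$. By \eqref{eqkato} both satisfy Duhamel's formula
$$\rho_t=e^{t\Delta}\rho_0-\int_0^t\dv e^{(t-\tau)\Delta}\big((u_\tau-b)\rho_\tau\big)\,d\tau .$$
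By Fubini's theorem, $\|(u_\tau-u'_\tau)\rho'_\tau\|_1\le\|U'_\tau\|_\infty D(\tau)$. Therefore
$$D(t)\le C\int_0^t\frac{\|U_\tau\|_\infty+\|U'_\tau\|_\infty+\|b\|_\infty}{\sqrt{t-\tau}}\,D(\tau)\,d\tau .$$
Since $\int_0^t(\tau(t-\tau))^{-1/2}d\tau=\pi$, \eqref{eqkato} gives $\sup_{(0,t_0]}D\le\frac12\sup_{(0,t_0]}D$ for a small $t_0$. So $D=0$ on $(0,t_0]$. On $[t_0,T]$ the numerator is bounded, and the same argument on successive intervals of a fixed length gives $D=0$.

Thus $Q$ and $Q'$ solve the same linear equation on each $[\tau,T]$, with the same law at time $\tau$. They coincide there, hence on $[0,T]$ by continuity of the paths.
\end{proof}

In what follows we use the bounded Lipschitz kernels
$$K_\delta(x)=\chi\,\frac x{\max(|x|,\delta)^{s+2}},\qquad \|K-K_\delta\|_1\le C\delta^{d-s-1}\le C\delta\quad(0<\delta\le1).$$

\begin{lemma}\label{lemcomp}
A sequence of regular solutions whose initial conditions converge weakly has a subsequence which converges weakly to a regular solution.
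\end{lemma}

\begin{proof}
By \eqref{eqL1}, $\E_Q\int_0^\tau|u_t(X_t)|dt\le\ell(\tau)$ tends to $0$ with $\tau$, uniformly in $Q$. By \eqref{eqsup} the drifts are uniformly bounded on $[\tau,T]$. This gives tightness, and the bound $\|\rho_t\|_\infty\le Ct^{-d/2}$ passes to the limit. So does the martingale problem on $[\tau,T]$, since $\|(K-K_\delta)*\rho_t\|_\infty\le C\delta\,\tau^{-d/2}$ there.
\end{proof}

\section{Large number of particles.}\label{secchaos}

We write $F^i=-\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)$ for the force and $f_t$ for the density of the whole configuration. We also set
$$\av{Z^i}=\frac1N\sum_i\E\,Z^i,\qquad \cE_\alpha(t)=\frac1{N^2}\sum_{i\ne j}\E\,|X^i_t-X^j_t|^{-\alpha}.$$

\subsection{Uniform estimates.}
We first recall why \eqref{eqsys} is well posed (compare \cite{RS,Cat}). Start from a deterministic configuration $x$. Up to the first time $T_\delta$ when two particles are at distance $\delta$, the coefficients are bounded and Lipschitz. Since $\nabla_i\cH=-F^i/N$, It\^o's formula gives
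\begin{equation}\label{eqito}
d\cH=-\frac1N\sum_iF^i\cdot\big(F^i-b(X^i)\big)dt-\frac{c_s}{N^2}\sum_{i\ne j}\frac{dt}{|X^i-X^j|^{s+2}}-\frac{\sqrt2}N\sum_iF^i\cdot dB^i .
\end{equation}
The drift is at most $\|b\|_\infty^2$, so $\PP(T_\delta\le T)\le C(N,x)\,\delta^s$. Hence there is a unique strong solution, and it has no collisions.

\begin{proposition}\label{propunif}
Let $\alpha=s+2$ if $s<d-2$, and $\alpha=2$ if $(d,s)=(3,1)$. In these cases there is $\theta>0$ such that, for every $N$, every deterministic initial configuration $x$ and every $\tau\in(0,T)$,
\begin{gather}
\int_0^\tau\av{|F^i|}\,dt\le C\tau^\theta,\qquad\int_\tau^T\Big(\frac{I(f_t)}N+\av{|F^i|^2}\Big)dt\le C(\tau),\label{equnif}\\
\int_\tau^T\cE_\alpha(t)\,dt\le C(\tau).\label{equnif2}
\end{gather}
If $s=d-2$ and $d\ge4$, \eqref{equnif} holds with constants which also depend on an upper bound for $\cH(x)$.
\end{proposition}

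\begin{proof}
Replace $|y|$ by $|y|_\eps=(|y|^2+\eps^2)^{1/2}$ in $g$, and define $F^i$, $\cH$, $\cE_\alpha$ and the dynamics accordingly. Since the original system has no collisions, the regularized paths converge almost surely as $\eps\to0$. By Fatou's lemma and the lower semi-continuity of $I$, it suffices to prove the bounds uniformly in $\eps$.

We have $-\Delta g_\eps\ge c_s|y|_\eps^{-s-2}\ge0$. The regularized version of \eqref{eqito} thus gives
\begin{equation}\label{eqdiss}
\int_t^T\av{|F^i|^2}\,dt'\le2\,\E\,\cH(X_t)+T\|b\|_\infty^2 .
\end{equation}
Let $\Lambda(t)=\int_0^t\av{|F^i|}\,dt'$, which is finite. Lemma \ref{lemnash} (2), with $m=dN$ and $a=\mathrm{Lip}(b)$, gives
\begin{equation}\label{eqnashN}
\int_h^{2h}\Big(\frac{I(f_t)}N+c_s\,\cE_{s+2}(t)\Big)dt\le C\ln\big(2+\Lambda(2h)/\sqrt h\big).
\end{equation}
If $s=d-2$ and $d\ge4$, we obtain \eqref{equnif} from \eqref{eqdiss} at $t=0$ and then from \eqref{eqnashN}.

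If $d=3$, Hardy's inequality in each variable gives $\cE_2(t)\le I(f_t)/N$. So, in both remaining cases, $\int_h^{2h}\cE_\alpha\,dt$ is bounded by a constant times the right hand side of \eqref{eqnashN}. Let $h\le\tau/4$. Since $\cE_s\le\cE_\alpha^{s/\alpha}$, there is $t\in[h,2h]$ such that
\begin{equation}\label{eqdown}
\E\,\cH(X_t)\le Ch^{-s/\alpha}\ln\big(2+\Lambda(\tau)/\sqrt h\big).
\end{equation}
Set $\theta'=\frac12(1-s/\alpha)>0$. By \eqref{eqdiss} and the Cauchy-Schwarz inequality,
$$\Lambda(4h)-\Lambda(2h)\le Ch^{\theta'}\ln\big(2+\Lambda(\tau)/\sqrt h\big).$$
Summing over $h=2^{-j}\tau$, $j\ge2$, and using \eqref{eqdyad} and \eqref{eqabsorb}, we get $\Lambda(\tau)\le C\tau^{\theta'/2}$ for all $\tau\le T$. The other bounds now follow from \eqref{eqdiss}, \eqref{eqnashN} and \eqref{eqdown}.
\end{proof}

\subsection{Tightness and consistency.}

\begin{proposition}\label{propcons}
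Let $x^N$ be deterministic configurations whose empirical measures converge weakly to a probability measure $\mu_0$. If $s=d-2$ and $d\ge4$, assume that $\sup_N\cH(x^N)<\infty$. Then $(\cQ^N)$ is tight, and any limit in law $\cQ$ is almost surely a regular solution with initial condition $\mu_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: tightness.} If $0\le t_2-t_1\le h$, then
$$\int_{t_1}^{t_2}|F^i|\,dt\le\int_0^\tau|F^i|\,dt+\sqrt h\,\Big(\int_\tau^T|F^i|^2dt\Big)^{1/2}.$$
By \eqref{equnif} the intensity measures $\frac1N\sum_i\mathcal L(X^i)$ are tight on $\Omega$, hence so is $(\cQ^N)$ (see \cite{Sznit}). Let $\cQ$ be the limit of a subsequence, and $\rho_t$ its random marginals. Clearly $\rho_0=\mu_0$. We fix $\tau>0$ and check the assumptions of Lemma \ref{lembound}. Write $\mu^N_t=\frac1N\sum_j\delta_{X^j_t}$ and $\mu^{(i)}_t=\frac1N\sum_{j\ne i}\delta_{X^j_t}$.
\smallskip

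\emph{Step 2: Fisher information.} We give a direct proof, without moments, of a semi-continuity property used in \cite{FHM}. Choose a countable family of vector fields $\xi_a\in C_c^\infty$, with $\xi_1=0$, such that for every probability measure $\mu$
$$I(\mu)=\sup_a\int\varphi_a\,d\mu,\qquad\varphi_a=-2\dv\xi_a-|\xi_a|^2 .$$
Fix $n$ and $\lambda>0$. For $a\le n$, let $w_a(\mu)$ be the weights proportional to $\exp(\lambda\int\varphi_a\,d\mu)$ and summing to $1$. Since $\mu^{(i)}_t$ does not involve $X^i_t$, an integration by parts in $x^i$ gives
$$\E\sum_{a\le n}w_a(\mu^{(i)}_t)\,\varphi_a(X^i_t)\le\int|\nabla_i\ln f_t|^2f_t .$$
We average over $i$. As $w_a(\mu_t^{(i)})-w_a(\mu^N_t)=O(1/N)$, we get
$$\E\sum_{a\le n}w_a(\mu^N_t)\int\varphi_a\,d\mu^N_t\le\frac{I(f_t)+C(n,\lambda)}N .$$
Integrate in time and let $N$, $\lambda$ and $n$ go to infinity, in this order. We obtain $\E\int_\tau^TI(\rho_t)\,dt\le C(\tau)$. In particular, almost surely, $\rho_t$ has a density for almost every $t$.
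\smallskip

\emph{Step 3: short range forces.} Let $F^i_\delta=-(K_\delta*\mu^N_t)(X^i_t)$. The set
$$A_i=\{y:\ (|K-K_\delta|*\mu^{(i)}_t)(y)>\sqrt\delta\}$$
depends only on the other particles, and $|A_i|\le C\sqrt\delta$. By Sobolev's inequality, $\int_Ap\le C|A|^{2/d}I(p)$ for every probability density $p$ on $\R^d$. Apply this to the conditional density of $X^i_t$ knowing the other particles. With \eqref{equnif}, we get
\begin{equation}\label{eqshort}
\int_\tau^T\av{1\wedge|F^i-F^i_\delta|}\,dt\le T\sqrt\delta+C\delta^{1/d}\int_\tau^T\frac{I(f_t)}N\,dt\le C(\tau)\,\delta^{1/d}.
\end{equation}
Let $\Pi_M$ be the projection onto the closed ball of radius $M\ge1$. Then
$$\E\int_\tau^T\!\!\int|\Pi_M(K_\delta*\rho_t)|^2\,d\rho_t\,dt=\lim_N\int_\tau^T\av{|\Pi_MF^i_\delta|^2}\,dt\le C(\tau)\,(1+M^2\delta^{1/d}).$$
Now $K_\delta*\rho_t\to K*\rho_t$ Lebesgue almost everywhere, hence $\rho_t$-almost everywhere for almost every $t$. Letting $\delta\to0$ and then $M\to\infty$, we conclude that \eqref{eqfinite} holds almost surely.
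\smallskip

\emph{Step 4: the martingale problem.} Let $\varphi\in C_c^2$, $\tau\le t_1<t_2\le T$, and let $G$ be a bounded continuous function of the path up to time $t_1$. For a probability measure $Q$ on $\Omega$ with marginals $Q_t$, set
$$\mathcal F_{M,\delta}(Q)=\E_Q\Big[G\,\Big(\varphi(X_{t_2})-\varphi(X_{t_1})-\int_{t_1}^{t_2}\big(\Delta\varphi-(b+\Pi_M(K_\delta*Q_t))\cdot\nabla\varphi\big)(X_t)\,dt\Big)\Big].$$
This functional is bounded and continuous. By It\^o's formula, $\mathcal F_{M,\delta}(\cQ^N)$ is an average of $N$ orthogonal martingale increments, up to the error due to replacing $F^i$ by $\Pi_MF^i_\delta$. Using \eqref{equnif} and \eqref{eqshort},
$$\E|\mathcal F_{M,\delta}(\cQ^N)|\le C(\tau,\varphi,G)\,\big(N^{-1/2}+M^{-1}+M\delta^{1/d}\big).$$
Let $N\to\infty$, $\delta\to0$ and $M\to\infty$, in this order. By Step 3 and dominated convergence, the functional with the true drift vanishes at $\cQ$ almost surely. Taking a countable determining family of $(\tau,t_1,t_2,\varphi,G)$, we see that $\cQ$ almost surely solves \eqref{eqnl} on every $[\tau,T]$. Lemma \ref{lembound} ends the proof.
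\end{proof}

\subsection{Convergence.}

\begin{proof}[Proof of Theorem \ref{thmmain}]
A bounded probability density is the limit of empirical measures of configurations with bounded energy, as one sees by sampling independent points. By Proposition \ref{propcons}, it is the initial condition of a regular solution. By Lemma \ref{lemcomp}, so is every probability measure. With Proposition \ref{propuniq} this proves (1).

For deterministic configurations, (2) follows from (1) and Proposition \ref{propcons}. Suppose that it fails for random ones. Then, for some $\eta>0$, $\PP(\mathrm{dist}(\cQ^N,\bar Q)>\eta)>\eta$ along a subsequence. With probability at least $\eta/2$, the conditional probability of this event knowing the initial positions is at least $\eta/2$. We can therefore select deterministic configurations with this property, whose empirical measures converge to $\bar\mu_0$ and whose energies are bounded when this is required. This contradicts the deterministic case. The last assertion is \cite[Proposition 2.2]{Sznit}.
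\end{proof}

\begin{proof}[Proof of Theorem \ref{thment}]
The bounds on $F^i$ and $\cE_\alpha$ in \eqref{equnif}, \eqref{equnif2} and \eqref{eqshort} are uniform in the initial configuration. They thus hold for random initial data. On $[\tau,T]$, the fields $\bar u_t=-K*\bar\rho_t$ are bounded, continuous in space, and uniform limits of $-K_\delta*\bar\rho_t$. By Theorem \ref{thmmain}, $\|K_\delta*(\mu^N_t-\bar\rho_t)\|_\infty\to0$ in probability. Together with \eqref{eqshort} and the $\LL^2$ bound on $F^i$, this gives, for all $\tau>0$,
\begin{equation}\label{eqL1conv}
\int_\tau^T\av{|F^i-\bar u_t(X^i_t)|}\,dt\longrightarrow0 .
\end{equation}

Let $\zeta\ge0$ be smooth with compact support in $(0,T)$. We multiply \eqref{eqito} by $\zeta$. The stochastic integral is square integrable by \eqref{equnif}, so
$$\int\zeta'\,\E\,\cH(X_t)\,dt=\int\zeta\,\Big(\av{F^i\cdot(F^i-b(X^i_t))}+c_s\,\cE_{s+2}\Big)dt ,$$
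the last term being absent in the Coulomb case. It\^o's formula for two independent copies of the limit process, with a mollification of $g$ which is then removed, gives
$$\int\zeta'\,\frac12\int(g*\bar\rho_t)\,\bar\rho_t\,dx\,dt=\int\zeta\int\big(\bar u_t\cdot(\bar u_t-b)+\dv\bar u_t\big)\,\bar\rho_t\,dx\,dt .$$
The first left hand side converges to the second one, by Theorem \ref{thmmain} and \eqref{equnif2}, since $\alpha>s$. Expanding the square and using \eqref{eqL1conv}, we deduce
\begin{equation}\label{eqbalance}
\int\zeta\,\Big(\av{|F^i-\bar u_t(X^i_t)|^2}+c_s\,\cE_{s+2}\Big)dt\longrightarrow\int\zeta\int\bar\rho_t\,\dv\bar u_t\,dx\,dt .
\end{equation}
If $s<d-2$, lower semi-continuity shows that $\liminf\int\zeta\,c_s\cE_{s+2}\,dt$ is at least the right hand side of \eqref{eqbalance}. So the first term tends to $0$. If $(d,s)=(3,1)$, then $\dv\bar u_t=4\pi|\chi|\bar\rho_t$. As the horizon $T$ is arbitrary and the integrands are non-negative, we may replace $\zeta$ by $\mathbf 1_{[\tau,T]}$. The equality in Lemma \ref{lemgir} gives the two limits.

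Let now $s<d-2$ and assume exchangeability. Apply Lemma \ref{lemgir} to the first $k$ particles on $[\tau/2,T]$. Their law is at total variation distance $o(1)$ from the law of $k$ independent diffusions with drift $\bar u_t-b$, started from $(X^1_{\tau/2},\dots,X^k_{\tau/2})$. The law on $[\tau,T]$ of such a diffusion depends continuously, in total variation, on its starting point. Indeed, comparing with Brownian motion during a short time $h$, the distance for two starting points $x,y$ is at most $C(\tau)(\sqrt h+|x-y|/\sqrt h)$. Since the starting points converge in law to $\bar\rho_{\tau/2}^{\otimes k}$, a coupling ends the proof.
\end{proof}

\section{Loss of chaos below the critical dimension.}\label{secloss}

We prove Theorem \ref{thmloss}. Below the critical dimension, repulsion spreads the mass faster than the noise does. We shall build a solution which spreads in $k$ directions and stays comparatively thin in one more direction, although $\bar\mu_0$ does not distinguish these $k+1$ directions.

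\subsection{The initial conditions.}
Let $b=0$, $0\le\sigma<s$, and set
$$n=\lceil\sigma\rceil,\qquad\gamma=s+2-\sigma,\qquad\beta=\min\Big(1,\ (s+1-n)\Big(\frac12-\frac1\gamma\Big)\Big),\qquad\eta=\frac\beta{4\gamma}.$$
Since $\gamma>2$ and $n<s+1$, we have $0<\eta<\beta/8$. We take
$$d\ge d_0:=n+1+(s+2)(1+1/\eta),$$
and write $d=n+k+1$ and $x=(w,y,z)\in\R^n\times\R^k\times\R$. Then $k>9(s+2)$ and
\begin{equation}\label{eqp}
2<p:=\frac{2k}{k-s-2}\le2+2\eta .
\end{equation}

Let $\nu$ be a probability measure on a compact set $S\subset\R^n$, such that $\nu(B(w,r))\le Cr^\sigma$ and $S$ can be covered by $Cr^{-\sigma}$ balls of radius $r$, for all $r\le1$. One can take a point if $\sigma=0$, a cube if $\sigma=n\ge1$, and a product of $n$ Cantor sets of dimension $\sigma/n$ otherwise. Let $\lambda_\eps$ be the uniform law on the ball of radius $\eps\le1/2$ centered at $0$ in $\R^k$. Define
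$$\bar\mu_0=\nu\otimes\delta_0\otimes\delta_0,\qquad\mu_0^\eps=\nu\otimes\lambda_\eps\otimes\delta_0 .$$
All these measures give mass at most $Cr^\sigma$ to balls. Moreover $\mu_0^\eps(B(x,r))\le(r/\eps)^k$, so $\mu_0^\eps$ satisfies \eqref{eqM}.

Let $Q^\eps$ be the regular solution starting from $\mu_0^\eps$, and write $X=(W,Y,Z)$. By uniqueness, its marginals are invariant under the orthogonal transformations of $y$ and under $z\mapsto-z$. In the lemmas below, $\PP$ and $\E$ refer to $Q^\eps$. Constants may depend on $\sigma$ and $\nu$, but never on $\eps$.

\subsection{Comparison of the two expansion rates.}

\begin{lemma}\label{lemrates}
For $t>0$, the components $u_y\in\R^k$ and $u_z\in\R$ of $u_t$ satisfy
$$z\,u_z\le z^2\,\Phi_t,\qquad y\cdot u_y\ge\frac2p\,|y|^2\,\Phi_t .$$
\end{lemma}

\begin{proof}
Since $\rho_t$ is bounded and $s+4<d$, $u_t$ is $C^1$ and $\Phi_t$ is $C^2$. We have
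$$u_z(x)=z\,\Phi_t(x)-|\chi|\int\frac{z'}{|x-x'|^{s+2}}\,\rho_t(dx').$$
Pairing $z'$ with $-z'$ shows that the last integral has the sign of $z$. This gives the first inequality. Next,
$$\dv_yu_y=|\chi|\int\Big(k-(s+2)\frac{|y-y'|^2}{|x-x'|^2}\Big)\frac{\rho_t(dx')}{|x-x'|^{s+2}}\ge(k-s-2)\,\Phi_t .$$
Since $k\ge s+4$, we have $\Delta_y|x|^{-s-2}\le0$. So, for fixed $(w,z)$, $\Phi_t$ is a radial superharmonic function of $y$, and it is non-increasing in $|y|$. The field $u_y$ is radial. The divergence theorem on the ball of radius $|y|$ of $\R^k$ then gives $y\cdot u_y\ge\frac{k-s-2}k\,|y|^2\,\Phi_t(x)$.
\end{proof}

Let $\psi(x)=z^2|y|^{-p}$. By Lemma \ref{lemrates}, $u_t\cdot\nabla\psi\le0$. Since $p\le k-2$, we also have $\Delta\psi\le2|y|^{-p}$. The process $Y$ never vanishes, because $Y_0\ne0$, $Y_\tau$ has a density, and the drift is bounded on $[\tau,T]$. As $Z_0=0$, It\^o's formula, localization and Fatou's lemma give
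\begin{equation}\label{eqpsi}
\E\,\psi(X_t)\le2\int_0^t\E\,|Y_{t'}|^{-p}\,dt' .
\end{equation}
The noise alone gives $\E|Y_t|^{-p}\le Ct^{-p/2}$, which is not integrable. The repulsion provides the missing power.

\begin{lemma}\label{lemneg}
There is $\theta>0$ such that $\int_0^t\E|Y_{t'}|^{-p}dt'\le Ct^\theta$ for $t\le\min(1,T)/4$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $\delta>0$ let $a(t)=\E(|Y_t|^2+\delta)^{-p}$. We have $y\cdot u_y\ge0$ and
$$\Delta(|y|^2+\delta)^{-p}\le-2p\,(k-2p-2)\,(|y|^2+\delta)^{-p-1},$$
where $k>2p+2$. By Jensen's inequality $a'\le-c\,a^{1+1/p}$. Letting $\delta\to0$, we get
\begin{equation}\label{eqbessel}
\E\,|Y_t|^{-2p}\le Ct^{-p}.
\end{equation}

\emph{Step 2.} We use \eqref{eqL3} with $m(L)\le CL^\sigma$. Either $\ell\le\sqrt t$, or $\ell/L\ge1/2$ and $L^\gamma\le Ct\ln^{s+2}(2+1/t)$. In both cases $L(t)\le Ct^{1/\gamma-\eta/2}$. Set
$$r=t^{\frac12-\eta},\qquad R=t^{\frac1\gamma-\eta},$$
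so that $r\le R\le1$. By \eqref{eqL2}, for $t'\le2t$,
\begin{equation}\label{eqfar}
\PP(|X_{t'}-X_0|>R)\le C\exp(-c\,t^{-\eta/2}).
\end{equation}

\emph{Step 3.} The set $A=\{\mathrm{dist}(w,S)\le R,\ |y|\le r,\ |z|\le R\}$ can be partitioned into $J\le CR^{-\sigma}(R/r)^{n+1}$ Borel sets $A_j$ of diameter at most $r$. Hence
$$\rho_{t'}(A)^2\le J\sum_j\rho_{t'}(A_j)^2\le CJ\,r^{s+2}\,\E\,\Phi_{t'}(X_{t'}),$$
and
$$J\,r^{s+2}\le CR^\gamma(r/R)^{s+1-n}\le Ct^{1+3\beta/4}.$$
Lemma \ref{lemphi}, with $h=t$ and $\tau\to0$, and \eqref{eqL1} give $\int_t^{2t}\E\,\Phi_{t'}(X_{t'})\,dt'\le C\ln(1/t)$. So $\frac1t\int_t^{2t}\rho_{t'}(A)^2dt'\le Ct^{\beta/2}$. With \eqref{eqfar}, we obtain
$$\frac1t\int_t^{2t}\PP(|Y_{t'}|\le r)\,dt'\le Ct^{\beta/4}.$$
By the Cauchy-Schwarz inequality and \eqref{eqbessel},
$$\frac1t\int_t^{2t}\E\,|Y_{t'}|^{-p}\,dt'\le t^{-p(\frac12-\eta)}+C\,t^{-\frac p2+\frac\beta8}.$$
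By \eqref{eqp}, $p(\frac12-\eta)\le(1+\eta)(1-2\eta)<1$ and $\frac p2-\frac\beta8\le1+\eta-\frac\beta8<1$. Summing over dyadic intervals ends the proof.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{thmloss}]
Property (1) holds by construction. The direction of $Y_t$ is uniform on $\mathbb S^{k-1}$. So there is $c_0=c_0(k)>0$ such that its first coordinate $Y_{t,1}$ satisfies $\PP(|Y_{t,1}|\ge c_0|Y_t|)\ge9/10$. Since $p\ge2$,
$$\PP\big(|Z_t|>\tfrac{c_0}2|Y_t|\big)\le\PP(|Y_t|>1)+4c_0^{-2}\,\E\,\psi(X_t).$$
By \eqref{eqL1}, \eqref{eqL2}, \eqref{eqpsi} and Lemma \ref{lemneg}, the right hand side is at most $1/10$ for $0<t\le t_0$, where $t_0$ does not depend on $\eps$. For these $t$,
$$Q^\eps(X_t\in\Gamma)\ge\frac45,\qquad\text{where }\Gamma=\{|z|\le|y_1|/2\}.$$

By Lemma \ref{lemcomp}, along some sequence $\eps_j\to0$, $Q^{\eps_j}$ converges to a regular solution $Q^*$ with initial condition $\bar\mu_0$. As $\Gamma$ is closed, its marginals satisfy $\rho^*_t(\Gamma)\ge4/5$ for $0<t\le t_0$.

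Let $\iota$ be the isometry which exchanges $y_1$ and $z$. It preserves $\bar\mu_0$, so the image $\tilde Q$ of $Q^*$ under $\iota$ is also a regular solution with initial condition $\bar\mu_0$. The set $\Gamma\cap\iota\Gamma=\{y_1=z=0\}$ is Lebesgue negligible, and $\rho^*_t$ has a density. Hence
$$\tilde\rho_t(\Gamma)=\rho^*_t(\iota\Gamma)\le\frac15 .$$
So $\tilde\rho_t\ne\rho^*_t$ for $0<t\le t_0$, which proves (2).

For each $j$, Theorem \ref{thmmain} applies to the initial laws $(\mu_0^{\eps_j})^{\otimes N}$. We can thus choose $j(N)\to\infty$ so slowly that, starting from $(\mu_0^{\eps_{j(N)}})^{\otimes N}$, the empirical measure $\cQ^N$ converges in probability to $Q^*$. Let $\mu_0^N$ be the average of this initial law and of its image when $\iota$ is applied to every particle. Both sequences are $\bar\mu_0$-chaotic, hence so is $\mu_0^N$. Starting from $\mu_0^N$, the law of $(X^1_t,X^2_t)$ converges to
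$$\tfrac12\big(\rho^*_t\otimes\rho^*_t+\tilde\rho_t\otimes\tilde\rho_t\big).$$
Under this measure, the covariance of $\mathbf 1_\Gamma(x^1)$ and $\mathbf 1_\Gamma(x^2)$ is $\frac14(\rho^*_t(\Gamma)-\tilde\rho_t(\Gamma))^2\ge9/100$ for $0<t\le t_0$. This proves (3).
\end{proof}

\end{document}
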